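\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\PP{{\mathbf P}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\frm{\mathfrak{m}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Frobenius-Seshadri criterion]{A short proof of the Frobenius-Seshadri criterion for adjoint bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musta\c{t}\u{a} and Schwede showed that in positive characteristic the adjoint of an ample line bundle is globally generated if the Frobenius-Seshadri constants exceed $1$, and very ample if they exceed $2$. We give a short proof of their theorem, including its assertions on finite sets of points and on birationality. The proof uses neither higher cohomology nor Castelnuovo-Mumford regularity, and it handles points and tangent vectors in a single step.
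\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $p>0$, and fix an ample line bundle $L$ on $X$. Demailly's Seshadri constant $\epsilon(L;x)$ records how fast the order of the jets separated by $L^m$ at a point $x$ grows with $m$ (see \cite{Demailly} and \cite[\S 5]{Lazarsfeld}). Musta\c{t}\u{a} and Schwede \cite{MS} attached a similar invariant to the Frobenius powers of the ideal $\frm_x$ of $x$. Their \emph{Frobenius-Seshadri constant} $\epsilon_F(L;x)$ is the supremum of the ratios $(p^e-1)/m$ for which
$$H^0(X,L^m)\to H^0(X,L^m\otimes\cO_X/\frm_x^{[p^e]})$$
is onto. Although Kodaira vanishing is not available in this setting, they obtained the following criterion \cite[Theorem~3.1]{MS}. We reprove it here in full (the complete statement is Theorem~\ref{main} below).

\begin{theorem*}[Musta\c{t}\u{a}--Schwede]
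With $X$ and $L$ as above, the line bundle $\omega_X\otimes L$
\begin{enumerate}
\item[i)] is globally generated at each point $x$ with $\epsilon_F(L;x)>1$, and
\item[ii)] is very ample, provided that $\epsilon_F(L;x)>2$ at all points $x$.
\end{enumerate}
\end{theorem*}

The strategy in \cite{MS} is to construct sections of $\omega_X\otimes L^{p^e}$ for large $e$, and to send them to $\omega_X\otimes L$ by the trace of Frobenius. The trace had been put to similar use by Keeler \cite{Keeler}. Nearly all the work lies in the construction. A double induction on monomials allows one to increase $e$ \cite[Lemma~2.5]{MS}. Serre vanishing and Castelnuovo-Mumford regularity then give the global generation of suitable twists of $\frm_x^{[p^e]}$ \cite[Remark~2.10]{MS}. This is used in one argument for distinct points, together with the homogeneity of $\epsilon_F$ \cite[Propositions~2.8 and 2.16]{MS}, and in another for tangent vectors \cite[Lemma~3.3]{MS}. Murayama \cite{Mur1} treated higher jets by means of new constants, which have the ideals $(\frm_x^{\ell+1})^{[p^e]}$ built into their definition, and a version of the same double induction. For later developments, including singular varieties and jet ampleness, see \cite{Mur2} and \cite{Mur3}.

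We keep this strategy, but replace the construction by two lemmas, each with a proof of a few lines. The first is the one-point case of \cite[Lemma~2.5]{MS}, which we deduce from the projection formula. The second is the main point. It says that if globally generated line bundles $M$ and $N$ have sections with arbitrary values modulo ideals $I$ and $J$ of finite colength, respectively, then so does $A\otimes M\otimes N$ modulo $IJ$, for every very ample $A$. Its proof consists of expanding one product in a finite-dimensional algebra. Since $I$ and $J$ may have common zeros, the lemma applies to tangent vectors exactly as it does to pairs of points.

On projective space, the second lemma is a case of the known bound for the regularity of a product of ideal sheaves \cite[Proposition~1.7]{Sidman} (see also \cite{Chandler}, \cite{GGP}, and \cite{CH}). We do not use these results, nor any result from \cite{MS}. Beyond textbook facts, our only input is the surjectivity of the trace map.

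There are two further sections. Section~\ref{basic} sets up the terminology and proves the first lemma. Section~\ref{adjoint} contains the second lemma and the proof of the theorem.

\section{Frobenius jets and their basic properties}\label{basic}

Throughout, $X$ is an irreducible and reduced projective variety over an algebraically closed field $k$ of characteristic $p>0$, and all points are closed. The absolute Frobenius morphism $F\colon X\to X$ is finite, and $F_*$ leaves the underlying sheaf of abelian groups unchanged. For an ideal $I\subseteq\cO_X$ and $q=p^e$, we write $I^{[q]}$ for the ideal generated by the $q^{\rm th}$ powers of the local sections of $I$. Note that $(IJ)^{[q]}=I^{[q]}J^{[q]}$.

Let $I$ be an ideal of finite colength, meaning that $\cO_X/I$ has finite, possibly empty, support. We will say that a coherent sheaf $\cE$ \emph{separates} $I$ if the map
$$H^0(X,\cE)\to H^0(X,\cE/I\cE)$$
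is surjective. In this language, \cite[Definition~2.4]{MS} reads as follows.

\begin{definition}
For an ample line bundle $L$ and a smooth point $x\in X$,
$$\epsilon_F(L;x)=\sup\left\{\frac{p^e-1}{m}\;\middle|\; m,e\geq 1\text{ and }L^m\text{ separates }\frm_x^{[p^e]}\right\}.$$
\end{definition}

\begin{remark}\label{formal}
We will use three formal properties of separation.
\begin{enumerate}
\item[i)] If $\cE$ separates $I$, then so does every coherent quotient $\cG$ of $\cE$. Indeed, $\cE/I\cE\to\cG/I\cG$ is a surjection of sheaves with finite support, hence it is surjective on global sections.
\item[ii)] The sheaf $\cE$ separates $I^{[p^e]}$ if and only if $F^e_*\cE$ separates $I$. Indeed, $I\cdot F^e_*\cE=F^e_*(I^{[p^e]}\cE)$, so the two conditions concern the same map of abelian groups. For line bundles and $I$ a power of $\frm_x$, this observation appears in \cite[\S 5]{CRP}.
\item[iii)] By Nakayama's lemma, $\cE$ separates $\frm_x$ if and only if it is globally generated at $x$.
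\end{enumerate}
In particular, a line bundle $M$ separates $\frm_x^{[p^e]}$ if and only if $F^e_*M$ is globally generated at $x$.
\end{remark}

The next lemma lets us increase $e$ while keeping the ratio $(p^e-1)/m$ fixed. We prove it by twisting and pushing forward, as one does when composing $p^{-e}$-linear maps (see \cite{BS}).

\begin{lemma}\label{iterate}
Let $q=p^e$ with $e\geq 1$, and put $d_s=\frac{q^s-1}{q-1}$. If a line bundle $M$ separates $\frm_x^{[q]}$, then $M^{d_s}$ separates $\frm_x^{[q^s]}$ for all $s\geq 1$.
\end{lemma}

\begin{proof}
We must show that $\cE_s:=F^{se}_*(M^{d_s})$ is globally generated at $x$. For $s=1$ this is the hypothesis, so there is a map $\cO_X^{\oplus c}\to F^e_*M$ that is surjective at $x$. Tensor it with $M^{d_s}$ and apply $F^{se}_*$. Since $d_{s+1}=qd_s+1$, the projection formula shows that the result is a map
$$\cE_s^{\oplus c}\to F^{se}_*(M^{d_s}\otimes F^e_*M)\simeq\cE_{s+1}.$$
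This map is again surjective at $x$, and we conclude by induction on $s$.
\end{proof}

\begin{remark}\label{open}
If $X$ is smooth and $\alpha>0$, then $\{x\in X\mid\epsilon_F(L;x)>\alpha\}$ is open (compare \cite[Remark~2.15]{MS}). Indeed, it is the union, over all $m,e\geq 1$ with $p^e-1>\alpha m$, of the open sets on which $F^e_*(L^m)$ is globally generated.
\end{remark}

\section{Products of ideals and adjoint bundles}\label{adjoint}

We now state \cite[Theorem~3.1]{MS}. Its first assertion is given in a slightly more general form, from which the other three will follow.

\begin{theorem}\label{main}
Suppose that $X$ is smooth and that $L$ is an ample line bundle on $X$.
\begin{enumerate}
\item[i)] If the points $x_1,\ldots,x_r\in X$, not necessarily distinct, satisfy
\begin{equation}\label{hypothesis}
\sum_{i=1}^r\frac{1}{\epsilon_F(L;x_i)}<1,
\end{equation}
then $\omega_X\otimes L$ separates $\frm_{x_1}\cdots\frm_{x_r}$. In particular, if $Z$ is a reduced set of $r$ points and $\epsilon_F(L;x)>r$ for all $x\in Z$, then every section of $(\omega_X\otimes L)\vert_Z$ extends to $X$.
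\item[ii)] The line bundle $\omega_X\otimes L$ is globally generated at each $x$ with $\epsilon_F(L;x)>1$. It is thus globally generated when this inequality holds on all of $X$.
\item[iii)] The rational map given by $|\omega_X\otimes L|$ is birational onto its image as soon as $\epsilon_F(L;x)>2$ at one point $x$.
\item[iv)] The line bundle $\omega_X\otimes L$ is very ample when $\epsilon_F(L;x)>2$ at all points $x$.
\end{enumerate}
\end{theorem}

For completeness we include the consequence for Demailly's constant, deduced as in \cite[Proposition~2.12 and Corollary~3.2]{MS}. Here $\epsilon(L;x)=\lim_{m\to\infty}s_m/m$, where $s_m$ is the largest $\ell$ such that $L^m$ separates $\frm_x^{\ell+1}$ (see \cite[Theorem~5.1.17]{Lazarsfeld}).

\begin{corollary}
Let $n=\dim X\geq 1$. Assertions {\rm ii)--iv)} of Theorem~\ref{main} remain true with $\epsilon(L;x)/n$ in place of $\epsilon_F(L;x)$.
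\end{corollary}

\begin{proof}
Fix $c$ with $0<c<\epsilon(L;x)$. For a large power $q$ of $p$ and $m=\lceil n(q-1)/c\rceil$, we have $s_m\geq cm\geq n(q-1)$. Since $\frm_x$ has $n$ local generators, $\frm_x^{n(q-1)+1}\subseteq\frm_x^{[q]}$, and so $L^m$ separates $\frm_x^{[q]}$. Letting $q\to\infty$ gives $\epsilon_F(L;x)\geq c/n$. Hence $\epsilon_F(L;x)\geq\epsilon(L;x)/n$, and the theorem applies.
\end{proof}

The theorem rests on the following lemma, in which the characteristic plays no role. The last step of its proof is borrowed from the classical argument that the Hilbert function of a finite scheme increases strictly until it reaches the length.

\begin{lemma}\label{product}
Let $I,J\subseteq\cO_X$ be ideals of finite colength, and let $M$ and $N$ be globally generated line bundles that separate $I$ and $J$, respectively. If $A$ is very ample, then $A\otimes M\otimes N$ separates $IJ$.
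\end{lemma}

\begin{proof}
Let $Z={\rm Spec}\,R$ be the finite subscheme defined by $IJ$. As $k$ is infinite, each of $A$, $M$, $N$ has a global section with no zeros on $Z$. We use these sections to trivialize the three bundles on $Z$, and denote by $U,V,W\subseteq R$ the images of $H^0(X,A)$, $H^0(X,M)$, $H^0(X,N)$. All three subspaces contain $1$. Moreover, $U$ generates the $k$-algebra $R$, because $|A|$ embeds $Z$ as a closed subscheme of the affine chart where the chosen section of $A$ is nonzero.

The image of $H^0(X,A\otimes M\otimes N)$ in $R$ contains $S:=UVW$, where a product of subspaces means the linear span of the products of their elements. It thus suffices to show that $S=R$.

Given $f\in UV$ and $g\in UW$, the hypotheses on $M$ and $N$ provide $v\in V$ and $w\in W$ with $f-v\in IR$ and $g-w\in JR$. Then $(f-v)(g-w)=0$ in $R$, that is,
$$fg=fw+vg-vw\in S.$$
Therefore $US=(UV)(UW)\subseteq S$. Since $1\in S$ and $U$ generates $R$, we get $S=R$.
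\end{proof}

Finally, recall that on a smooth variety the Cartier operator gives an $\cO_X$-linear map $T\colon F_*\omega_X\to\omega_X$, the trace of Frobenius (see \cite[\S 1.3]{BK}). It is surjective: in local coordinates $y_1,\ldots,y_n$, it sends $(y_1\cdots y_n)^{p-1}dy_1\wedge\cdots\wedge dy_n$ to the generator $dy_1\wedge\cdots\wedge dy_n$. Iterating $T$ and tensoring with $L$, we obtain for every $e\geq 1$ a surjection
\begin{equation}\label{trace}
F^e_*(\omega_X\otimes L^{p^e})\simeq (F^e_*\omega_X)\otimes L\longrightarrow\omega_X\otimes L.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (\ref{hypothesis}) and put $I=\frm_{x_1}\cdots\frm_{x_r}$. By the definition of $\epsilon_F$, there are $m_i,e_i\geq 1$ such that $L^{m_i}$ separates $\frm_{x_i}^{[p^{e_i}]}$ and the numbers $t_i=m_i/(p^{e_i}-1)$ have sum $t<1$. Let $e$ be a positive common multiple of the $e_i$, and let $q=p^e$. Each $t_i(q-1)$ is an integer, and by Lemma~\ref{iterate} the line bundle $M_i:=L^{t_i(q-1)}$ separates $\frm_{x_i}^{[q]}$.

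Fix a very ample line bundle $A$, independent of $e$, and write
$$\omega_X\otimes L^q\simeq(A_1\otimes M_1)\otimes\cdots\otimes(A_r\otimes M_r),$$
where $A_i=A$ for $i<r$ and $A_r=\omega_X\otimes A^{1-r}\otimes L^{q-t(q-1)}$. The exponents $t_i(q-1)$ and $q-t(q-1)$ tend to infinity with $e$. Since $L$ is ample, we may take $e$ so large that all the $M_i$ are globally generated and $A_r$ is very ample.

Starting from $\cO_X$, which separates the unit ideal, we tensor successively with the factors $A_i\otimes M_i$. The partial products are globally generated, so Lemma~\ref{product} applies at each step. It shows that $\omega_X\otimes L^q$ separates
$$\frm_{x_1}^{[q]}\cdots\frm_{x_r}^{[q]}=I^{[q]}.$$
By Remark~\ref{formal}, the sheaf $F^e_*(\omega_X\otimes L^q)$ separates $I$, and so does its quotient $\omega_X\otimes L$ in (\ref{trace}). This proves i), and ii) is the case $r=1$.

For the last two assertions, consider $X^{\circ}=\{x\in X\mid\epsilon_F(L;x)>2\}$, which is open by Remark~\ref{open}. By i), the line bundle $\omega_X\otimes L$ separates $\frm_x\frm_y$ for all $x,y\in X^{\circ}$, including $x=y$. Hence $|\omega_X\otimes L|$ defines a morphism $\phi$ on $X^{\circ}$ that is injective on points and on tangent spaces. If $X^{\circ}=X$, then $\phi$ is a closed immersion \cite[Proposition~II.7.3]{Hartshorne}, which gives iv). If $X^{\circ}$ is only assumed nonempty, let $Y$ be the closure of its image. The extension $k(X)/k(Y)$ is finite and separable because $\phi$ is unramified. Its degree is therefore the number of points in a general fiber of $\phi$, which is one. This gives iii).
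\end{proof}

\begin{example}
The inequality in (\ref{hypothesis}) has to be strict, for every $r$. Take $X=\PP^1$ and $L=\cO(r)$. Then $L^m$ separates $\frm_x^{[q]}=\frm_x^q$ exactly when $rm\geq q-1$, so $\epsilon_F(L;x)=r$ for all $x$. For any $r$ points the sum in (\ref{hypothesis}) equals $1$, whereas $h^0(X,\omega_X\otimes L)=r-1$ is less than the colength of $\frm_{x_1}\cdots\frm_{x_r}$.
\end{example}

\end{document}
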